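\documentclass[12pt]{article}
\usepackage{geometry,amsthm,amssymb,amsmath,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\title{A short proof of the bound on the number of\\ maximum independent sets in connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Mohr and Rautenbach determined the connected graphs of order $n$ and independence number $\alpha$
that have the most maximum independent sets, settling a conjecture of Derikvand and Oboudi.
We give a short proof of their theorem, including all cases of equality.
It rests on one counting inequality at a vertex whose non-neighborhood has a largest possible component.
\end{abstract}

\section{Introduction}

By a theorem of Zykov \cite{zy}, a disjoint union of cliques of almost equal orders
has more maximum independent sets than any other graph with the same order and independence number.
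Derikvand and Oboudi \cite{deob} conjectured which graphs take over this role among the connected graphs,
and Mohr and Rautenbach \cite{mora} proved their conjecture; see Theorem \ref{theorem2} below.
The purpose of this note is to give a simpler proof.

All graphs are finite and simple.
As in \cite{mora}, we write $\alpha(G)$ for the independence number of a graph $G$,
$\sharp\alpha(G)$ for the number of its maximum independent sets,
and $\sharp\alpha(G,u)$ for the number of those containing the vertex $u$.
The open and closed neighborhoods of $u$ are $N_G(u)$ and $N_G[u]$.

For integers $n\geq 0$ and $\alpha\geq 1$,
let $g(n,\alpha)$ be the largest product of $\alpha$ non-negative integers with sum $n$.
It is $0$ for $n<\alpha$.
For $n\geq\alpha$, it exceeds $g(n-1,\alpha)$,
and it is attained exactly when the factors differ by at most $1$.
By definition,
\begin{equation}\label{eprod}
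k\cdot g(m,\alpha-1)\leq g(k+m,\alpha)\qquad\mbox{for $k,m\geq 0$ and $\alpha\geq 2$.}
\end{equation}
For $n\geq\alpha$, let $G(n,\alpha)$ be the graph of order $n$
that is the disjoint union of $\alpha$ cliques whose orders differ by at most $1$.
For $n>\alpha$, choose a vertex $x_0$ in a largest of these cliques,
and join it to one vertex of every other clique.
The resulting graph $F(n,\alpha)$ is connected and has independence number $\alpha$,
and $F(n,\alpha)-x_0\cong G(n-1,\alpha)$.
Put $f(n,\alpha)=\sharp\alpha(F(n,\alpha))$.
For $\alpha\geq 2$, counting the sets without and with $x_0$ gives
\begin{equation}\label{ef}
f(n,\alpha)=g(n-1,\alpha)+g\left(n-\left\lceil\frac{n}{\alpha}\right\rceil-\alpha+1,\alpha-1\right),
\end{equation}
where the second summand is positive exactly when $n\geq 2\alpha$.

For $n\geq 2\alpha$, the family $\mathcal{F}(n,\alpha)$ consists of $F(n,\alpha)$ and,
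if $(n,\alpha)=(5,2)$, also of the cycle $C_5$, for which $\sharp\alpha(C_5)=5=f(5,2)$.
For $\alpha<n<2\alpha$, it consists of all connected graphs $G$
with $G-x\cong G(n-1,\alpha)$ for some vertex $x$.
In the latter case, $G-x$ has at least two isolated vertices.
They are adjacent to $x$, so $x$ lies in no maximum independent set of $G$.
Thus, in both cases, all members of $\mathcal{F}(n,\alpha)$
have independence number $\alpha$ and exactly $f(n,\alpha)$ maximum independent sets.

The only result that we use without proof is the following classical case of Zykov's theorem.

\begin{theorem}[Zykov \cite{zy}]\label{theorem1}
Every graph $G$ of order $n$ and independence number $\alpha$
satisfies $\sharp\alpha(G)\leq g(n,\alpha)$,
and equality holds exactly when $G\cong G(n,\alpha)$.
\end{theorem}

Its counterpart for connected graphs reads as follows.

\begin{theorem}[Mohr and Rautenbach \cite{mora}]\label{theorem2}
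Every connected graph $G$ of order $n$ and independence number $\alpha<n$
satisfies $\sharp\alpha(G)\leq f(n,\alpha)$,
and equality holds exactly when $G$ is isomorphic to a member of $\mathcal{F}(n,\alpha)$.
\end{theorem}

Two earlier results are closely related.
Bruy\`ere and M\'elot \cite{brme} showed that $F(n,\alpha)$
maximizes the total number of independent sets in this class of graphs;
their proof uses $\alpha$-critical graphs and decompositions along bridges.
Lehner and Wagner \cite{lewa} showed that it maximizes the number of independent sets of each fixed cardinality.
Their more general result, which we do not reprove, contains the inequality in Theorem \ref{theorem2}.
For an analogue in $2$-connected graphs of large order, see Wang \cite{wa}.

The proof in \cite{mora} transforms an extremal graph by a sequence of twin operations and edge deletions,
analyzes the cutvertices of the outcome, and then traces the transformations back.
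We work in the extremal graph $G$ itself.
We choose a vertex $v$ for which $G-N_G[v]$ has a largest possible component,
and count the maximum independent sets by their intersections with $N_G[v]$.
The resulting inequality (\ref{ekey}) shows that $G-N_G[v]$ is connected,
then yields the bound by induction, and finally identifies the extremal graphs.
No small orders have to be checked separately.

Several ingredients are borrowed.
The choice of $v$ is a standard way of finding a simplicial vertex in a chordal graph;
compare Dirac \cite{di} and Berry and Bordat \cite{bebo}.
The twin operation in Claim \ref{claim2} goes back to Zykov \cite{zy} and to Moon and Moser \cite{momo},
and it is applied to non-cutvertices in \cite{mora} as well.
The comparison with the graph $G'$ in Claim \ref{claim3} has counterparts in \cite{brme,mora},
and the deletion of a vertex that lies in no maximum independent set is taken from \cite{mora}.

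\section{Proof of Theorem \ref{theorem2}}

We need two lemmas.
The first one, which settles the case $n<2\alpha$, is due to Hajnal \cite{ha};
we include the usual argument.

\begin{lemma}\label{lemma1}
If a graph has order $n$ and independence number $\alpha>n/2$,
then some vertex lies in all of its maximum independent sets.
\end{lemma}
\begin{proof}
Go through the maximum independent sets one by one,
and let $X$ and $Y$ be the intersection and the union of those seen so far.
After the first set, $|X|+|Y|=2\alpha$.
If $I$ is the next set, then $X\cup(I\cap Y)$ is independent,
so $|X\setminus I|\leq\alpha-|I\cap Y|=|I\setminus Y|$.
Hence, $|X|+|Y|$ never decreases, and in the end $|X|\geq 2\alpha-n>0$.
\end{proof}

The second one is a variant of Lemma 4(i) in the arXiv version of \cite{mora}.

\begin{lemma}\label{lemma2}
Let $G$ be a connected graph of order $n$ and independence number $\alpha$, where $2\leq\alpha\leq n/2$.
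If $G-x$ is the disjoint union of $\alpha$ cliques for some vertex $x$,
then $\sharp\alpha(G)\leq f(n,\alpha)$, and equality implies $G\cong F(n,\alpha)$.
\end{lemma}
\begin{proof}
Since $\alpha(G)=\alpha$, the vertex $x$ is adjacent to all vertices of one of the cliques.
Let $n_0-1$ be its order, and let $n_1,\ldots,n_{\alpha-1}$ be the orders of the others.
If $\alpha=2$, then $G$ consists of two cliques of orders $n_0$ and $n_1$ with $e\geq 1$ edges between them,
and the statement follows from $\sharp\alpha(G)=n_0n_1-e$.
So let $\alpha\geq 3$.
As $x$ has a neighbor in every clique,
\begin{equation}\label{estar}
\sharp\alpha(G)\leq (n_0-1)\prod_{i\geq 1}n_i+\prod_{i\geq 1}(n_i-1).
\end{equation}
If $n_0<n_j$, then exchanging $n_0$ and $n_j$ increases the right-hand side by
$$(n_j-n_0)\Big(\prod_{i\neq 0,j}n_i-\prod_{i\neq 0,j}(n_i-1)\Big)>0.$$
If $n_0$ is the largest of the $n_i$, then $n_0\geq\lceil n/\alpha\rceil$,
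and each summand in (\ref{estar}) is at most the corresponding summand in (\ref{ef}).
This proves the bound.
In the case of equality, $n_0$ is the largest of the $n_i$,
and the second summands in (\ref{ef}) and (\ref{estar}) are equal and positive.
Hence, $n_0=\lceil n/\alpha\rceil$, the orders $n_1,\ldots,n_{\alpha-1}$ differ by at most $1$,
and $x$ has just one neighbor in each of these $\alpha-1$ cliques.
That is, $G\cong F(n,\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem2}]
We use induction on $\alpha$.
For $\alpha=1$, the only graph is $K_n=F(n,1)$, so let $\alpha\geq 2$.
Let $G$ have the most maximum independent sets
among the connected graphs of order $n$ and independence number $\alpha$.
Then $\sharp\alpha(G)\geq f(n,\alpha)$,
and it suffices to show that $G$ is isomorphic to a member of $\mathcal{F}(n,\alpha)$.

If $n<2\alpha$, let $x$ be a neighbor of the vertex given by Lemma \ref{lemma1}.
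No maximum independent set contains $x$,
so $\alpha(G-x)=\alpha$ and $\sharp\alpha(G-x)\geq f(n,\alpha)=g(n-1,\alpha)$.
Theorem \ref{theorem1} gives $G-x\cong G(n-1,\alpha)$, as required.
From now on, let $n\geq 2\alpha$. By (\ref{ef}),
\begin{equation}\label{elow}
\sharp\alpha(G)>g(n-1,\alpha).
\end{equation}

Among all pairs of a vertex $v$ and a component $C$ of $G-N_G[v]$,
choose one for which $C$ has the largest order.
Let $S$ be the set of vertices outside $C$ that have a neighbor in $C$.
Note that $\emptyset\neq S\subseteq N_G(v)$.

\begin{claim}\label{claim1}
Every vertex outside $V(C)\cup S$ is adjacent to all vertices of $S$, and $G-v$ is connected.
\end{claim}
\begin{proof}[Proof of Claim \ref{claim1}]
If $y\notin V(C)\cup S$ were not adjacent to $u\in S$,
then $V(C)\cup\{u\}$ would induce a connected subgraph of $G-N_G[y]$, contrary to the choice of $C$.
The second statement follows, because $V(C)\cup S$ induces a connected subgraph of $G-v$.
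\end{proof}

\begin{claim}\label{claim2}
$\sharp\alpha(G,y)\leq\sharp\alpha(G,v)$ for every neighbor $y$ of $v$.
\end{claim}
\begin{proof}[Proof of Claim \ref{claim2}]
Add to $G-v$ a twin of $y$, that is, a new vertex with neighborhood $N_G[y]\setminus\{v\}$.
The new graph is connected by Claim \ref{claim1}.
It has no independent set of order $\alpha+1$, since the twin could be replaced by $y$ in such a set.
It has exactly $\sharp\alpha(G)-\sharp\alpha(G,v)+\sharp\alpha(G,y)$ independent sets of order $\alpha$,
and, by the choice of $G$, this number is at most $\sharp\alpha(G)$.
\end{proof}

Let $d$ be the degree of $v$, let $H=G-N_G[v]$, and let $m=n-d-1$ be the order of $H$.
Every maximum independent set of $G$ meets $N_G[v]$, so $\sharp\alpha(G,v)>0$ by Claim \ref{claim2}.
Hence, $\alpha(H)=\alpha-1$ and $\sharp\alpha(G,v)=\sharp\alpha(H)$.

For $u\in S$, let $q(u)$ be the number of maximum independent sets of $H$ that contain no neighbor of $u$.
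This is also the number of maximum independent sets of $G$ that meet $N_G[v]$ only in $u$.
All other maximum independent sets of $G$ meet $N_G[v]\setminus\{u\}$, and so Claim \ref{claim2} gives
\begin{equation}\label{ekey}
\sharp\alpha(G)\leq\sum_{y\in N_G[v]\setminus\{u\}}\sharp\alpha(G,y)+q(u)\leq d\cdot\sharp\alpha(H)+q(u).
\end{equation}
By Theorem \ref{theorem1} and (\ref{eprod}), we have
$d\cdot\sharp\alpha(H)\leq d\cdot g(m,\alpha-1)\leq g(n-1,\alpha)$.
In view of (\ref{elow}), this implies $q(u)>0$ for every $u\in S$.
Now, a maximum independent set of $H$ meets every component of $H$,
while $u$ is adjacent to all vertices of $H$ outside $C$ by Claim \ref{claim1}.
Therefore, $H=C$, that is, $H$ is connected.

\begin{claim}\label{claim3}
Every $u\in S$ has exactly one neighbor $w$ in $H$, and $H-w\cong G(m-1,\alpha-1)$.
Moreover, $q(u)=g(m-1,\alpha-1)$, and equality holds throughout (\ref{ekey}).
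\end{claim}
\begin{proof}[Proof of Claim \ref{claim3}]
Let $w$ be a neighbor of $u$ in $H$.
Since $q(u)>0$, we have $\alpha(H-w)=\alpha-1$, and, in particular, $m>\alpha-1$.
The induction hypothesis and Theorem \ref{theorem1} give
$$\sharp\alpha(H)\leq f(m,\alpha-1)\qquad\mbox{and}\qquad
q(u)\leq\sharp\alpha(H-w)\leq g(m-1,\alpha-1).$$
Let $G'$ consist of $F(m,\alpha-1)$, a disjoint clique of order $d+1$,
and one edge between $x_0$ and this clique.
Lemma \ref{lemma2} applies to $G'$ with $x=x_0$, and so (\ref{ekey}) yields
$$\sharp\alpha(G)\leq d\cdot f(m,\alpha-1)+g(m-1,\alpha-1)=\sharp\alpha(G')\leq f(n,\alpha)\leq\sharp\alpha(G).$$
Thus, all these estimates are equalities,
and $H-w\cong G(m-1,\alpha-1)$ by Theorem \ref{theorem1}.
Every vertex of this graph lies in one of its maximum independent sets,
so $q(u)=\sharp\alpha(H-w)$ means that $u$ has no neighbor in $H-w$.
\end{proof}

For later use, note that equality in Lemma \ref{lemma2} also gives $G'\cong F(n,\alpha)$.

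First, suppose that $N_G[v]$ is a clique. Let $u\in S$, and let $w$ be its neighbor in $H$.
If $S$ contains a second vertex $u'$, then equality in (\ref{ekey}) gives
$$\sharp\alpha(H)=\sharp\alpha(G,u')=q(u')=g(m-1,\alpha-1).$$
Hence, $\sharp\alpha(G)=(d+1)\cdot g(m-1,\alpha-1)\leq g(n-1,\alpha)$, contrary to (\ref{elow}).
So $uw$ is the only edge between $N_G[v]$ and $H$.
Now, $G-w$ is the disjoint union of $\alpha$ cliques,
and $G\cong F(n,\alpha)$ by Lemma \ref{lemma2}.

Next, suppose that $v$ has two non-adjacent neighbors $u$ and $u'$.
Since $\alpha(G)=\alpha$, every maximum independent set of $H$ contains a neighbor of $u$ or of $u'$.
By Claim \ref{claim3}, each of $u$ and $u'$ has at most one neighbor in $H$,
and such a neighbor is avoided by some maximum independent set of $H$.
Hence, $u$ and $u'$ have distinct neighbors $w$ and $w'$ in $H$,
and every maximum independent set of $H-w$ contains $w'$.
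As $H-w$ is a disjoint union of cliques, $w'$ is isolated in $H-w$.
By symmetry, $w$ is isolated in $H-w'$.
Since $H$ is connected, it consists of the edge $ww'$ alone, so $\alpha=2$ and $n=d+3$.
The graph $G'\cong F(d+3,2)$ contains a clique of order $d+1$,
which implies $d+1\leq\lceil(d+3)/2\rceil$.
Thus, $d=2$, and $G$ is the cycle $vuww'u'v$, which belongs to $\mathcal{F}(5,2)$.
\end{proof}

\end{document}
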